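\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\allowdisplaybreaks

\title{Recurrence and transience of affine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J25; Secondary 60J80, 60J76, 60G51}
\keywords{Affine process, CBI process, CIR model with jumps, recurrence, transience, integral test}

\begin{abstract}
We prove that every non-degenerate affine process on $\R_{\ge0}^m\times\R^n$ is either recurrent or transient, and we give a necessary and sufficient criterion in terms of its Riccati equations. The drift matrix and the state-independent jumps are arbitrary. We then turn the criterion into explicit tests for subcritical affine processes, for irreducible multi-type branching processes with immigration, and for all affine processes with enough moments. In the last case, which contains every non-degenerate affine diffusion, recurrence is governed by an effective dimension, as in P\'olya's theorem.
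\end{abstract}

\maketitle

\section{Introduction}

This paper determines which affine processes keep returning to bounded sets and which escape to infinity. Let $d=m+n>0$, $I=\{1,\dots,m\}$, $J=\{m+1,\dots,d\}$ and $D=\R_{\ge0}^m\times\R^n$. The affine process with admissible parameters $(a,\alpha,b,\beta,\nu,\mu)$, see Section \ref{sec:aff}, is the Feller process $X_t(x)$ on $D$, started at $x$, such that
\[
\E\big[e^{\la u,X_t(x)\ra}\big]=\exp\{\phi(t,u)+\la x,\psi(t,u)\ra\},\qquad \Re u_I\le0,\ \Re u_J=0 .
\]
Here $\partial_t\phi=F(\psi)$, $\partial_t\psi=R(\psi)$, $\phi(0,u)=0$ and $\psi(0,u)=u$, where $R(u)=\beta^\top u+g(u)$, $g_J=0$, and
\begin{align*}
F(u)&=\la u,au\ra+\la b,u\ra+\int\big(e^{\la u,\xi\ra}-1-\la u_J,\xi_J\ra1_{\{|\xi|\le1\}}\big)\nu(\dd\xi),\\
g_i(u)&=\la u,\alpha_iu\ra+\int\big(e^{\la u,\xi\ra}-1-\la u,\xi\ra\big)\mu_i(\dd\xi),\qquad i\in I .
\end{align*}
We refer to $F$ as the immigration, and we write $Z_t(x)$ for the process with the same $R$ and with $F=0$.

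The class was introduced by Duffie, Filipovi\'c and Schachermayer \cite{DFS}. It contains L\'evy processes, processes of Ornstein--Uhlenbeck (OU) type, multi-type continuous-state branching processes with immigration (CBI processes), and standard models of interest rates and volatility, such as the jump-diffusion CIR (JCIR) process and the Heston model.

Jin, Kremer and R\"udiger \cite{JKR} showed that the JCIR process is ergodic if its big jumps have a logarithmic moment. They later proved that an affine process has a limit distribution if $\nu$ has such a moment and $X$ is \emph{subcritical}, meaning that all eigenvalues of $\beta$ have negative real part \cite{JKR2}. Rates of convergence were obtained in \cite{FJR,FJKR,MSV}. These results describe the positive recurrent regime. The boundary between recurrence and transience lies beyond it, and to our knowledge it has been located only in subclasses. For L\'evy processes there is the criterion of Chung and Fuchs \cite{CF}. Gaussian OU processes were classified by Dym \cite{Dym} and Erickson \cite{Eri}. For subcritical OU processes with jumps, the work of Shiga \cite{Shi} and of Sato, Watanabe and Yamazato \cite{SWY} led to a conjecture of Sato, which Watanabe proved \cite{Wat}. One-dimensional CBI processes were settled by Duhalde, Foucart and Ma \cite{DFM}. For multi-type CBI processes, Friesen, Jin and R\"udiger \cite{FJR2} gave a sufficient condition for transience. Related results in discrete time are due to Kawazu \cite{Kaw} and Zerner \cite{Zer}.

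We call $X$ \emph{recurrent} if $\liminf_{t\to\infty}|X_t(x)|<\infty$ a.s.\ for every $x$, and \emph{transient} if $|X_t(x)|\to\infty$ a.s.\ for every $x$. Throughout the paper we assume that $X$ is \emph{non-degenerate}: for some $t>0$, the law of $X_t(0)$ is not concentrated on an affine hyperplane. Some condition of this kind is needed, as a supercritical branching process without immigration shows. Let $\one=(1,\dots,1)\in\R^m$, and let $k$ be the number of eigenvalues of $\beta_{JJ}$ on the imaginary axis, counted with multiplicity. Our first main result covers all non-degenerate affine processes.

\begin{thm}\label{thm:main}
The process $X$ is either recurrent or transient. It is recurrent if and only if
\begin{equation}\label{eq:crit}
\int_0^\infty\Big(\int_{\R^n}e^{\phi(t,(-\one,\ii w))-|w|^2/2}\,\dd w\Big)\dd t=\infty .
\end{equation}
If it is recurrent, then $\beta_{II}$ has no eigenvalue with positive real part, $e^{t\beta_{JJ}}$ is bounded for $t\ge0$, and $k\le2$.
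\end{thm}

The inner integral in \eqref{eq:crit} is positive, and for $n=0$ it is read as $e^{\phi(t,-\one)}$. The next three theorems remove the Riccati equations from the test. The first describes what happens to a subcritical process when the logarithmic moment fails. If the $\mu_i$ have finite second moments, we put $A_i=2\alpha_i+\int\xi\xi^\top\mu_i(\dd\xi)$ and
\[
q(t,\xi):=\E|Z_t(\xi)|^2=|e^{t\beta}\xi|^2+\sum_{i\in I}\int_0^t(e^{(t-s)\beta}\xi)_i\operatorname{tr}\big(e^{s\beta}A_ie^{s\beta^\top}\big)\dd s .
\]

\begin{thm}\label{thm:sub}
Let $X$ be subcritical, with arbitrary $\nu$, and put
\[
\Lambda(t)=\int_{\{|\xi|>1\}}\int_0^t\P(|Z_s(\xi)|>1)\,\dd s\,\nu(\dd\xi).
\]
\begin{enumerate}
\item[(a)] For each $x$ and each sufficiently large $r$, the function $e^{\Lambda(t)}\P(|X_t(x)|\le r)$ of $t\ge0$ is bounded away from $0$ and $\infty$. In particular, $X$ is recurrent if and only if $\int_0^\infty e^{-\Lambda(t)}\dd t=\infty$.
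\item[(b)] If the $\mu_i$ have finite second moments and $\tau(\xi)=\inf\{t:q(t,\xi)\le1\}$, then $\Lambda(t)=\int_{\{|\xi|>1\}}(\tau(\xi)\wedge t)\,\nu(\dd\xi)+O(1)$.
\end{enumerate}
\end{thm}

For $m=0$ this is a form of Watanabe's theorem. For $m>0$ the mean flow $e^{t\beta}\xi$ no longer determines the answer. To see this, consider a JCIR process driving a mean-reverting factor,
\[
\dd V_t=(a_0-b_0V_t)\dd t+\sigma\sqrt{V_t}\,\dd B_t+\dd L_t,\qquad \dd Y_t=-\theta Y_t\dd t+\sqrt{V_t}\,\dd B'_t ,
\]
where $B,B'$ are independent Brownian motions, $b_0,\theta>0$, and the subordinator $L$ has L\'evy tail asymptotic to $\kappa/\log z$. A jump of size $z$ has $\tau\sim\log z/(b_0\wedge2\theta)$. Hence $(V,Y)$ is recurrent if $\kappa<b_0\wedge2\theta$ and transient if $\kappa>b_0\wedge2\theta$. When $2\theta<\kappa<b_0$, the pair is transient although $V$ is recurrent.

Now let $n=0$ and let $\beta$ be irreducible, with Perron eigenvalue $-\lambda_0$ and Perron vector $p$, so that $\beta p=-\lambda_0p$ and $p$ has positive entries. If $\lambda_0<0$, or if $\lambda_0=0$ and $g\equiv0$, then $X$ is transient. In all other cases we have the following.

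\begin{thm}\label{thm:cbi}
There is $r_0>0$ such that for each $r\in(0,r_0]$ exactly one vector $u(r)\in\R_{\ge0}^m$ with $\la p,u(r)\ra=r$ has the property that $R(-u(r))$ is a multiple of $u(r)$. Put $\Psi(r)=\la p,R(-u(r))\ra$ and $\Phi(r)=-F(-u(r))$. Then $\Psi>0$, and $X$ is recurrent if and only if
\[
\int_0^{r_0}\exp\Big\{-\int_r^{r_0}\frac{\Phi(s)}{\Psi(s)}\dd s\Big\}\frac{\dd r}{\Psi(r)}=\infty .
\]
\end{thm}

For $m=1$ this is the test of \cite{DFM}. The theorem applies to critical processes with infinite variance and needs no assumption on $\nu$.

Finally, let $\beta$ be arbitrary. For $i,j\in I$, write $i\to j$ if $i=j$ or $\beta_{ji}>0$, and say that $j$ is accessible from $i$ if a chain of arrows leads from $i$ to $j$. A class of mutually accessible types is \emph{critical} if its diagonal block of $\beta$ has Perron eigenvalue $0$. Suppose that $e^{t\beta_{II}}$ is bounded. By Perron--Frobenius theory \cite{Sch}, no critical class is then accessible from another one, and $e^{t\beta_{II}}\to\sum_\gamma p_\gamma\ell_\gamma^\top$ exponentially fast, where $\gamma$ runs over the critical classes. Here $p_\gamma,\ell_\gamma\in\R_{\ge0}^m$ are right and left null vectors of $\beta_{II}$ with $\la p_\gamma,\ell_\gamma\ra=1$. The support of $p_\gamma$ consists of the types accessible from $\gamma$, and that of $\ell_\gamma$ of the types with access to $\gamma$. Let $I^*$ be the union of the supports of the $p_\gamma$. With $\bar b=\nabla F(0)$, define
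\[
\sigma_\gamma^2=\sum_{i\in I}p_{\gamma,i}\la\ell_\gamma,A_i\ell_\gamma\ra,\qquad
\delta=k+\sum_\gamma\frac{4\la\ell_\gamma,\bar b\ra}{\sigma_\gamma^2}\in[0,\infty].
\]

\begin{thm}\label{thm:polya}
Assume that $\int_{\{|\xi|>1\}}|\xi|^2\nu(\dd\xi)$ and all $\int_{\{|\xi|>1\}}|\xi|^3\mu_i(\dd\xi)$ are finite. Then $X$ is recurrent if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $e^{t\beta_{II}}$ and $e^{t\beta_{JJ}}$ are bounded for $t\ge0$;
\item[(ii)] $\delta\le2$;
\item[(iii)] for every $h\in\ker\beta_{JJ}^\top$ there is $\ell\in\ker\beta^\top$ with $\ell_J=h$, $\la\ell,\bar b\ra=0$ and $A_i\ell=0$ for all $i\in I^*$.
\end{enumerate}
\end{thm}

Thus a neutral real direction counts as one dimension, and a critical class counts as a squared Bessel process. Condition (iii) says that the neutral directions are centered and receive no noise from a critical population. For instance, a critical CIR process $\dd V_t=a_0\dd t+\sigma\sqrt{V_t}\,\dd B_t$, paired with an independent Brownian motion $B'$, is recurrent if and only if $4a_0/\sigma^2\le1$. Paired with $\int\sqrt V\dd B'$ instead, it is transient for every $a_0>0$. For parameters outside Theorems \ref{thm:sub}--\ref{thm:polya}, the criterion \eqref{eq:crit} still decides the question, but we do not reduce it to a closed form.

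Our method is to study the descendants $Z$ of one batch of immigrants. If $Z$ stays bounded, the branching property gives a zero-one law and uniform bounds on potentials. If it does not, the batches are so spread out that return probabilities are $O(t^{-3/2})$. For this we adapt a level set argument of Hal\'asz \cite{Hal}. The recurrence part of Theorem \ref{thm:polya} uses the covering argument of Chung and Ornstein \cite{CO}, applied to an exponentially tilted law.

Section \ref{sec:prelim} collects notation and two general lemmas, and Section \ref{sec:Z} studies the process without immigration. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Sections \ref{sec:sub}, \ref{sec:cbi} and \ref{sec:polya} contain the proofs of Theorems \ref{thm:sub}, \ref{thm:cbi} and \ref{thm:polya}, respectively.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
The pairing $\la\cdot,\cdot\ra$ is bilinear, $|\cdot|$ is the Euclidean norm, $|\cdot|_1$ is the $\ell^1$-norm, and $e_1,\dots,e_d$ is the standard basis. Inequalities between vectors are componentwise. We identify $\R^m$ with $\R^m\times\{0\}$. Blocks of components of a process carry superscripts, as in $X^I_t$, and we omit the starting point when it is clear. The letters $c,C$ denote positive constants that may change from line to line.

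\subsection{Affine processes}\label{sec:aff}
We use the notion of admissible parameters from \cite{JKR2,FJR}. The matrices $a,\alpha_1,\dots,\alpha_m$ are positive semidefinite, with $a_{jj}=0$ for $j\in I$ and $\alpha_{i,jj}=0$ for $j\in I\setminus\{i\}$. The measures $\nu,\mu_1,\dots,\mu_m$ on $D\setminus\{0\}$ satisfy
\[
\int\big(1\wedge|\xi|^2+1\wedge|\xi_I|\big)\nu(\dd\xi)<\infty,\qquad \int\big(|\xi|\wedge|\xi|^2\big)\mu_i(\dd\xi)<\infty .
\]
Moreover, $b\in D$, $\beta_{IJ}=0$, and $\beta_{ji}\ge\int\xi_j\mu_i(\dd\xi)$ for distinct $i,j\in I$. It follows that $g_i(u)$ and $\la u,A_iu\ra$ depend on $u_j$, $j\in I$, only if $i\to j$.

By \cite[Theorems 2.7 and 2.12]{DFS}, $X$ and $Z$ are c\`adl\`ag Feller semimartingales, and
\[
Z_t=x+\int_0^t\beta Z_s\dd s+M_t .
\]
The continuous part of the martingale $M$ has bracket $2\sum_i\alpha_i\int_0^tZ_s^i\dd s$, and its jumps have compensator $\sum_iZ_s^i\mu_i(\dd\xi)\dd s$. Treating small and big jumps separately, we get for a deterministic $H$, a time $t_1$ and a stopping time $\sigma\ge t_1$ that
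\begin{equation}\label{eq:bdg}
\E\Big[\sup_{t_1\le t\le\sigma}\Big|\int_{t_1}^tH_s\dd M_s\Big|\Big]\le C\|H\|_\infty(\varepsilon+\sqrt\varepsilon),\qquad\varepsilon=\E\int_{t_1}^\sigma|Z^I_s|\dd s .
\end{equation}

The exponents of the finite-dimensional distributions of $X$ are additive in $(x,F)$. So we have the identities in law of processes
\begin{equation}\label{eq:branch}
X(x+y)\overset{d}{=}X(x)+Z(y),\qquad Z(x+y)\overset{d}{=}Z(x)+Z(y),
\end{equation}
with independent summands. If $y_I=0$, then $Z_t(y)=e^{t\beta}y$.

After rescaling time, we may assume that the law $\rho$ of $X_1(0)$ is not concentrated on an affine hyperplane. In particular, $\rho(x_i>0)>0$ for all $i\in I$. Let $Z(\rho)$ be the process $Z$ with initial law $\rho$, and let $\zeta_0,\zeta_1,\dots$ be independent, with $\zeta_j$ distributed as $Z_j(\rho)$. The Markov property and \eqref{eq:branch} give
\begin{equation}\label{eq:blocks}
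X_t(x)\overset{d}{=}\zeta_0+\dots+\zeta_{N-1}+\zeta^*,\qquad N=\lfloor t\rfloor .
\end{equation}
Here $\zeta^*$ is independent of the $\zeta_j$ and is distributed as $Z_N$ started from the law of $X_{t-N}(x)$.

Put $v_t=-\psi_I(t,(-\one,0))\ge0$, so that $\E e^{-|Z^I_t(x)|_1}=e^{-\la x_I,v_t\ra}$ and
\begin{equation}\label{eq:v}
\dot v=\beta_{II}^\top v-g(-v),\qquad v_0=\one .
\end{equation}
Since $g(-v)\ge0$, we have $v_{t+s}\le e^{s\beta_{II}^\top}v_t$. The system \eqref{eq:v} is cooperative and locally Lipschitz. By Kamke's comparison theorem \cite[Chapter 3]{Smi}, every nonnegative subsolution that starts below $\one$ stays below $v$. The subsolution inequality holds automatically in coordinates that vanish identically. Finally, $\int e^{-\la v,x_I\ra}\rho(\dd x)\le e^{-c(|v|\wedge1)}$ for $v\ge0$, so \eqref{eq:blocks} yields
\begin{equation}\label{eq:lap}
\E\big[e^{-|X^I_t(x)|_1}\big]\le\exp\Big\{-c\sum_{j<\lfloor t\rfloor}|v_j|\wedge1\Big\}.
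\end{equation}

\subsection{Potentials and concentration functions}
Let $G(x,B)=\int_0^\infty\P(X_t(x)\in B)\dd t$.

\begin{lem}\label{lem:pot}
\begin{enumerate}
\item[(i)] Let $B$ be closed and $T>0$. Suppose that, from every starting point in $B$, the process $X$ avoids $B$ during $[T,\infty)$ with probability at least $1/2$. Then $\sup_xG(x,B)\le2T$. The same holds for $Z$.
\item[(ii)] If $G(x,K)<\infty$ for all compact $K$, then $|X_t(x)|\to\infty$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_0$ be the entrance time of $B$, and let $\sigma_{l+1}$ be the first time in $B$ from $\sigma_l+T$ on. In (i) we have $\P(\sigma_l<\infty)\le2^{-l}$, and the intervals $[\sigma_l,\sigma_l+T]$ cover the time spent in $B$. For (ii), let $B$ be compact and $T=1$. By the Feller property there is a compact set $K$ in which the process, started in $B$, stays for one unit of time with probability at least $1/2$. Hence $\sum_l\P(\sigma_l<\infty)\le2G(x,K)<\infty$.
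\end{proof}

For a random vector $\xi$, let $Q(\xi)=\sup_y\P(|\xi-y|\le1)$. Adding an independent summand does not increase $Q$. Esseen's inequality \cite{Ess} states that $Q(\xi)\le C_\eta\int_{|w|\le\eta}|\E e^{\ii\la w,\xi\ra}|\dd w$ for every $\eta>0$. If $\tilde\xi$ is an independent copy of $\xi$, then
\begin{equation}\label{eq:sym}
|\E e^{\ii\la w,\xi\ra}|\le\exp\big\{-\tfrac12\E[1-\cos\la w,\xi-\tilde\xi\ra]\big\}.
\end{equation}

\begin{lem}\label{lem:halasz}
Let $\theta$ be a measure on $\R^2$ of finite mass $T\ge1$ that gives mass at most $C_0$ to each unit disc. Then, with $C$ depending only on $C_0$,
\[
\int_{|w|\le1}\exp\Big\{-\frac12\int(1-\cos\la w,y\ra)\theta(\dd y)\Big\}\dd w\le CT^{-3/2}.
\]
\end{lem}

\begin{proof}
Let $f(w)^2=T^{-1}\int(1-\cos\la w,y\ra)\theta(\dd y)$ with $f\ge0$. The function $f$ is continuous, even and subadditive, and $f(0)=0$. The Fourier transform of $\theta$ satisfies
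\[
\int|\hat\theta(w)|^2e^{-|w|^2/2}\dd w=2\pi\iint e^{-|y-y'|^2/2}\theta(\dd y)\theta(\dd y')\le CT .
\]
So the set $S=\{|w|\le2:f(w)\le1/2\}$, on which $|\hat\theta|\ge3T/4$, has measure at most $C/T$. For large $T$, it follows that $f$ takes every value in $[0,1/2]$ on the unit disc.

Given $\varepsilon\le1/8$, choose points $w_l$ in the unit disc with $f(w_l)=3l\varepsilon$ for $0\le l\le1/(8\varepsilon)$. The translates by $w_l$ of $S_\varepsilon=\{|w|\le1:f(w)\le\varepsilon\}$ are disjoint and lie in $S$. Thus $S_\varepsilon$ has measure at most $C\varepsilon/T$. Integrating $e^{-Tf^2/2}$ over level sets gives the claim.
\end{proof}

\section{The process without immigration}\label{sec:Z}

In this section we describe the long-time behavior of $Z$. We say that \emph{extinction holds} if $\int_0^\infty|Z_t^I(x)|\dd t<\infty$ a.s.\ for all $x$. This is trivially so if $m=0$.

\begin{lem}\label{lem:ext}
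If $\inf_{j\in\mathbb N}|v_j|=0$, then extinction holds. Otherwise $X$ is transient and the integral in \eqref{eq:crit} is finite. The second case occurs if $\beta_{II}$ has an eigenvalue with positive real part.
\end{lem}

\begin{proof}
Suppose that the infimum is $0$, and fix $T\in\mathbb N$ with $v_T\le\one/2$. From $v_{t+s}\le e^{s\beta_{II}^\top}v_t$ we get $\liminf_j|v_{jT}|=0$. Put $y_j=|Z^I_{jT}|_1$. Then $\E[e^{-y_{j+1}}\,|\,\mathcal F_{jT}]\ge e^{-y_j/2}$. So $e^{-y_j}$ is a bounded submartingale, and $\sum_j(e^{-y_j/2}-e^{-y_j})$ has finite mean. The limit of $e^{-y_j}$ has mean $\lim_je^{-\la x_I,v_{jT}\ra}=1$. Hence $y_j\to0$ and $\sum_jy_j<\infty$ a.s. The conditional mean of $\int_{jT}^{(j+1)T}|Z^I_t|\dd t$ given $\mathcal F_{jT}$ is at most $Cy_j$, so extinction holds.

If the infimum is positive, then \eqref{eq:lap} decays exponentially. The assertion follows from Lemma \ref{lem:pot} (ii) and $|e^{\phi(t,(-\one,\ii w))}|\le\E e^{-|X_t^I(0)|_1}$. Finally, if $\beta_{II}$ has an eigenvalue with positive real part, then $\beta_{II}^\top\ell=\lambda\ell$ for some $\lambda>0$ and some nonzero $\ell\ge0$. Since $g(-\varepsilon\ell)=o(\varepsilon)$, the constant $\varepsilon\ell$ is a subsolution of \eqref{eq:v} for small $\varepsilon$.
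\end{proof}

Put $U_t=\beta_{JI}\int_0^tZ^I_s\dd s+M^J_t$, so that $\dd Z^J_t=\beta_{JJ}Z^J_t\dd t+\dd U_t$. Suppose that extinction holds. Stopping when $\int_0^t|Z^I_s|\dd s$ reaches a given level and using \eqref{eq:bdg}, we see that
\begin{equation}\label{eq:conv}
\int_0^tH_s\dd M_s\ \text{ and }\ \int_0^tH_s\dd U_s\ \text{ converge a.s.\ for every bounded deterministic }H .
\end{equation}

If $e^{t\beta_{JJ}}$ is bounded, we change coordinates in $\R^n$ so that $x=(x_I,x_\s,x_\n)$ and $\beta_{JJ}=\operatorname{diag}(\beta_\s,\beta_\n)$. Here $\|e^{t\beta_\s}\|\le e^{-ct}$, and $\beta_\n$ is a skew-symmetric $k\times k$ matrix. We then write $x'=(x_I,x_\s)$ and $\|x'\|=|x_I|_1+|x_\s|$.

\begin{lem}\label{lem:bdd}
Suppose that extinction holds and $e^{t\beta_{JJ}}$ is bounded. Then $Z'_t(x)\to0$ a.s., and the family $\{\sup_t|Z_t(x)|:x\in K\}$ is tight for every compact $K$.
\end{lem}

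\begin{proof}
By \eqref{eq:conv}, $Z^I_t$ converges, and its limit must be $0$. Moreover,
\[
Z^\s_t=e^{t\beta_\s}x_\s+U^\s_t+\int_0^t\beta_\s e^{(t-s)\beta_\s}U^\s_s\dd s,\qquad
e^{-t\beta_\n}Z^\n_t=x_\n+\int_0^te^{-s\beta_\n}\dd U^\n_s .
\]
The first expression tends to $0$ because $U^\s$ converges. By \eqref{eq:branch}, $\int_0^\infty|Z^I_t(x)|_1\dd t$ is stochastically increasing in $x_I$, so it is tight over $x\in K$. The same stopping argument and the two formulas now give the tightness of $\sup_t|Z_t(x)|$.
\end{proof}

\begin{lem}\label{lem:W}
Suppose that extinction holds. Let $H_0\ne0$ be a complex row vector such that $H_t=H_0e^{-t\beta_{JJ}}$ is bounded for $t\ge0$. Then $H_tZ_t^J(\rho)$ converges a.s.\ to a random variable that is not a.s.\ constant.
\end{lem}

\begin{proof}
By \eqref{eq:conv}, $H_tZ^J_t(x)=H_0x_J+\int_0^tH_s\dd U_s$ has a limit $W(x)$. By \eqref{eq:branch}, $W(x)$ is distributed as $H_0x_J$ plus independent copies of $W(x_ie_i)$, $i\in I$. For each $i$, the laws of $W(re_i)$, $r\ge0$, form a measurable convolution semigroup.

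Suppose that $W(\rho)$ is constant. Since $\rho(x_i>0)>0$, some $W(re_i)$ with $r>0$ is deterministic. Hence $W(re_i)=rc_i$ for all $r$, with a constant $c_i$. The nonzero linear functional $\sum_ic_ix_i+H_0x_J$ is then $\rho$-a.s.\ constant, which contradicts non-degeneracy.
\end{proof}

\section{Recurrence and transience of general affine processes}\label{sec:main}

This section proves Theorem \ref{thm:main}. By Lemma \ref{lem:ext} we may assume that extinction holds, and we do so throughout the section. Up to a constant factor, the inner integral in \eqref{eq:crit} equals $\E f_0(X_t(0))$, where $f_0(x)=\exp\{-|x_I|_1-|x_J|^2/2\}$.

\begin{prop}\label{prop:unb}
If $e^{t\beta_{JJ}}$ is unbounded, there is a complex row vector $H\ne0$ such that $Q(HX^J_t(x))\le Ct^{-3/2}$ for all $x\in D$ and $t\ge1$.
\end{prop}

\begin{proof}
There is a row vector $H_0\ne0$ with $H_0\beta_{JJ}=\lambda H_0$ such that one of two cases occurs. In the first, $\Re\lambda>0$, and we put $H=H_0$. In the second, $\Re\lambda=0$ and there is $H$ with $H\beta_{JJ}=\lambda H+H_0$. Let $Z,\tilde Z$ be independent copies of $Z(\rho)$. By Lemma \ref{lem:W}, $e^{-\lambda t}H_0(Z^J_t-\tilde Z^J_t)$ converges to a variable $W$ with $\P(W\ne0)>0$.

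Put $\Delta_j=H(Z_j^J-\tilde Z_j^J)$. In the first case, $|\Delta_{j+1}|-|\Delta_j|\to\infty$ on $\{W\ne0\}$. In the second case,
\[
\dd(e^{-\lambda t}HZ_t^J)=e^{-\lambda t}H_0Z^J_t\dd t+e^{-\lambda t}H\dd U_t .
\]
By \eqref{eq:conv}, the increments of $e^{-\lambda j}\Delta_j$ converge to $W$, and so $|\Delta_{j+1}|-|\Delta_j|\to|W|$. In both cases there are $j_0$, $\varepsilon>0$ and an event $\Omega_0$ of positive probability on which $|\Delta_{j+1}|\ge|\Delta_j|+\varepsilon$ for all $j\ge j_0$.

The measure $\theta=\sum_{j_0\le j<N}\P(\{\Delta_j\in\cdot\}\cap\Omega_0)$ on $\mathbb C=\R^2$ has mass $(N-j_0)\P(\Omega_0)$. It gives mass at most $1+2/\varepsilon$ to each unit disc. The claim follows from \eqref{eq:blocks}, \eqref{eq:sym}, Esseen's inequality and Lemma \ref{lem:halasz}.
\end{proof}

\begin{prop}\label{prop:bdd}
If $e^{t\beta_{JJ}}$ is bounded, then $X$ is recurrent or transient. If it is transient, then
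\begin{equation}\label{eq:growth}
G\big(0,\{\|x'\|\le L,\ |x_\n|\le r\}\big)\le C_Lr^k,\qquad L>0,\ r\ge1,
\end{equation}
and $\int_0^\infty\E f_0(X_t(0))\dd t<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: the zero-one law.} By \eqref{eq:branch} and Lemma \ref{lem:bdd}, the probability that $|X_t(x)|\to\infty$ does not depend on $x$. By the Markov property, the conditional probability of this event given $\mathcal F_t$ is therefore constant. L\'evy's zero-one law shows that the constant is $0$ or $1$. From now on let $X$ be transient.

\emph{Step 2: the bound \eqref{eq:growth}.} Let $K$ be compact. Choose $L'$ such that $\P(\sup_t|Z_t(x)|\le L')\ge3/4$ for $x\in K$. Then choose $T$ such that, with probability at least $3/4$, $X(0)$ stays at distance more than $L'$ from $K$ during $[T,\infty)$. By \eqref{eq:branch} and Lemma \ref{lem:pot} (i), $\sup_xG(x,K)\le2T$.

Take $K=\{\|x'\|\le L,\ |x_\n|\le1\}$, and cover the ball of radius $r$ in $\R^k$ by $Cr^k$ unit balls with centers $y_l$. Since $e^{t\beta_\n}$ is orthogonal, the unit balls with centers $e^{t\beta_\n}y_l$ cover it as well. The process $X_t(0)-(0,0,e^{t\beta_\n}y_l)$ is $X$ started at $(0,0,-y_l)$. This gives \eqref{eq:growth}.

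\emph{Step 3: the weight $f_0$.} For $s,\eta>0$, put $f_s(x)=e^{-s\|x'\|}(1+\eta|x_\n|)^{-k-1}$. Note that $f_1(x+y)\ge f_1(x)f_1(y)$. By Lemma \ref{lem:bdd} we can fix $\eta$ small and $T$ large such that $\E f_1(Z_T(e_i))\ge e^{-1/2}$ for all $i\in I$ and $\|e^{T\beta_\s}\|\le1/2$. Write $x=\sum_{i\in I}\lfloor x_i\rfloor e_i+(0,x_J)+y$ with $y\in[0,1]^m$. By \eqref{eq:branch} and the Feller property,
\[
\E f_1(X_T(x))\ge e^{-|x_I|_1/2}f_1\big(e^{T\beta}(0,x_J)\big)\,\E f_1(X_T(y))\ge c_1f_{1/2}(x)
\]
with $c_1>0$. Let $G_tf=\int_0^t\E f(X_s(0))\dd s$. The Markov property gives $c_1G_tf_{1/2}\le G_tf_1+T$. For large $L$,
\[
f_1\le\tfrac12c_1f_{1/2}+1_{\{\|x'\|\le L\}}(1+\eta|x_\n|)^{-k-1},
\]
and the last term has finite potential by \eqref{eq:growth}. So $G_tf_{1/2}$ is bounded in $t$. It remains to note that $f_0\le Cf_{1/2}$, whichever coordinates are used in $\R^n$.
\end{proof}

\begin{lem}\label{lem:upper}
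Let $e^{t\beta_{JJ}}$ be bounded, and put $Q_N=Q(\sum_{N/2\le j<N}\zeta_j^\n)$. Then $Q_N\le CN^{-k/2}$. For every compact $K$,
\begin{equation}\label{eq:upper}
\P(X_t(x)\in K)\le C\,Q_{\lfloor t\rfloor}\,\E\big[e^{-|X^I_{\lfloor t/2\rfloor}(0)|_1}\big],\qquad t\ge2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Z,\tilde Z$ be independent copies of $Z(\rho)$. By Lemma \ref{lem:W}, $e^{-j\beta_\n}(Z^\n_j-\tilde Z^\n_j)$ converges to a vector that is not concentrated on a proper subspace. Since $e^{j\beta_\n}$ is orthogonal, $\E[1-\cos\la w,Z^\n_j-\tilde Z^\n_j\ra]\ge c|w|^2$ for small $|w|$ and large $j$. Now \eqref{eq:sym} and Esseen's inequality give the bound on $Q_N$.

For \eqref{eq:upper}, use \eqref{eq:blocks} and condition on all summands except the $\zeta_j$ with $N/2\le j<N$. As all $I$-components are nonnegative, $X_t\in K$ forces $\sum_{j<N/2}|\zeta_j^I|_1\le C$. Given the conditioning, $X^\n_t$ lies in a fixed bounded set with probability at most $CQ_N$.
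\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $e^{t\beta_{JJ}}$ is unbounded, Proposition \ref{prop:unb} gives $\E f_0(X_t(x))\le Ct^{-3/2}$. So $X$ is transient by Lemma \ref{lem:pot} (ii), and the integral in \eqref{eq:crit} is finite.

If $e^{t\beta_{JJ}}$ is bounded, Proposition \ref{prop:bdd} gives the dichotomy and shows that the integral is finite in the transient case. In the recurrent case, $G(0,K)=\infty$ for some compact $K$ by Lemma \ref{lem:pot} (ii), so \eqref{eq:crit} holds. Lemma \ref{lem:upper} then forces $k\le2$. The statement on $\beta_{II}$ is contained in Lemma \ref{lem:ext}.
\end{proof}

The proof also shows that $X$ is transient if and only if $G(0,K)<\infty$ for all compact $K$. We use this below without further comment.

\section{Recurrence of subcritical affine processes}\label{sec:sub}

Here we prove Theorem \ref{thm:sub}. Let $X$ be subcritical. Then extinction holds, and $Z_t=e^{t\beta}x+\int_0^te^{(t-s)\beta}\dd M_s$. Applying \eqref{eq:bdg} on unit intervals, we get
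\begin{equation}\label{eq:decay}
\E|Z_t(x)|\le C(1+|x|)e^{-ct}.
\end{equation}
Let $\Gamma(x,B)=\int_0^\infty\P(Z_t(x)\in B)\dd t$.

\begin{lem}\label{lem:occ}
The following bounds hold uniformly in $x\in D$.
\begin{enumerate}
\item[(i)] $\int_{\{|z|\le1\}}|z|\,\Gamma(x,\dd z)\le C$, and $\Gamma(x,\{1<|z|\le r\})\le C\log r$ for $r\ge2$.
\item[(ii)] For fixed $r$ and all large $|y|$, $\Gamma(x,\{|z_I|\le r,\ |z_J-y|\le r\})\le C_r/|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the strong Markov property on entering the ball of radius $1$ or $r$, and use \eqref{eq:decay}. For (ii), call the set $B$ and let $x\in B$. By \eqref{eq:branch} and Lemma \ref{lem:bdd}, with probability at least $1/2$ we have $|Z^J_t(x)-e^{t\beta_{JJ}}x_J|\le L$ for all $t$, where $L$ depends only on $r$. On this event, $Z_t(x)\in B$ implies $|e^{t\beta_{JJ}}x_J-x_J|\le L+2r$. There is a norm in which $e^{t\beta_{JJ}}$ contracts by the factor $e^{-ct}$. Hence $(1-e^{-ct})|x_J|\le C_r$, which gives $t\le C_r/|y|$ for large $|y|$. Now apply Lemma \ref{lem:pot} (i).
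\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} (a)]
Fix $L\ge1$, and separate from $F$ the jumps of size larger than $L$. Their contribution to $X_t$ is the sum of the points of a Poisson process with intensity
\[
\Pi_t=\int_{\{|\xi|>L\}}\int_0^t\P(Z_s(\xi)\in\cdot)\,\dd s\,\nu(\dd\xi).
\]
Let $z_1,z_2,\dots$ be the points outside the closed unit ball. Their expected number is $\Lambda(t)+O(1)$ by \eqref{eq:decay}. Write $X_t(x)=S_t+\sum_lz_l$, where $S_t\in D$ is independent of the $z_l$. Thus $S_t$ is the sum of the remaining points and of an affine process whose immigration has bounded jumps. By Lemma \ref{lem:occ} (i), \eqref{eq:blocks} and \eqref{eq:decay}, we have $\sup_t\E|S_t|<\infty$. Requiring that there be no point $z_l$ gives $\P(|X_t(x)|\le r)\ge ce^{-\Lambda(t)}$ for large $r$.

For the upper bound we show that cancellations among the $z_l$ are negligible. Let $\Pi$ be the restriction of $\Pi_\infty$ to $\{|z|>1\}$. By Lemma \ref{lem:occ} (i), we can choose $L$ so large that $\Pi(|z|\le r')\le\frac12\log r'$ for all $r'\ge2$. Given $S_t=y$, the probability that $|X_t(x)|\le r$ is at most
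\[
Ce^{-\Lambda(t)}\Big(1+\sum_{l\ge1}\frac1{l!}\Pi^{\otimes l}\big(|y+z_1+\dots+z_l|\le r\big)\Big).
\]
At the cost of a factor $l$, assume that $z_1$ is the largest point, and let $2^j<|z_1|\le2^{j+1}$. Fix the other points. As all $I$-components are nonnegative, the constraint forces $|z_{1,I}|\le r$, and it confines $z_{1,J}$ to a ball of radius $r$. By Lemma \ref{lem:occ}, the admissible $z_1$ have $\Pi$-measure at most $C2^{-j}$. So the series is bounded by
\[
C\sum_{j\ge0}2^{-j}\exp\big\{\Pi(|z|\le2^{j+1})\big\}\le C\sum_{j\ge0}2^{-j/2}<\infty ,
\]
uniformly in $y$ and $t$.
\end{proof}

\begin{lem}\label{lem:small}
If the $\mu_i$ have finite second moments, then $\P(|Z_s(\xi)|\le1)\le Cq(s,\xi)^{-1/4}$ for all $s\ge0$ and $\xi\in D$.
\end{lem}

\begin{proof}
The covariance matrix of $Z_s(\xi)$ is
\[
\Sigma_s(\xi)=\sum_{i\in I}\int_0^s(e^{(s-r)\beta}\xi)_i\,e^{r\beta}A_ie^{r\beta^\top}\dd r .
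\]
Its trace $V_s(\xi)$ is linear in $\xi_I$ and satisfies
\begin{equation}\label{eq:V}
V_r(e^{s\beta}\xi)\le V_{s+r}(\xi)\le CV_s(\xi)+V_r(e^{s\beta}\xi).
\end{equation}
For $w\in\R^d$, put $y_r=e^{r\beta^\top}w$ and $\Delta_r=\psi(r,\ii w)-\ii y_r$. Then $\Delta_r^J=0$. Since $Z_r(e_i)$ is infinitely divisible, $|\Delta_{r,i}|\le|w|^2V_r(e_i)\le C|w|^2e^{-cr}$ for $i\in I$. In particular, $\psi(r,\ii w)\to0$ as $w\to0$, uniformly in $r$.

As $u\to0$, we have $g_i(u)=\frac12\la u,A_iu\ra+o(1)|A_i^{1/2}u|^2$. Indeed, the remainder is at most $C\int|\la u,\xi\ra|^2(1\wedge|u||\xi|)\mu_i(\dd\xi)$, and $\mu_i$ is carried by the range of $A_i$. Therefore, for small $|w|$,
\[
\Re g_i(\psi(r,\ii w))\le-\tfrac18\la y_r,A_iy_r\ra+C|A_i^{1/2}\Delta_r|^2 .
\]
The last term involves only types $j$ with $i\to j$, and for these $(e^\beta e_i)_j>0$. By \eqref{eq:V}, it is therefore at most $C|w|^4e^{-cr}V_{r+1}(e_i)$. Variation of constants gives
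\[
\la\xi,\Delta_s\ra=\sum_{i\in I}\int_0^s(e^{(s-r)\beta}\xi)_i\,g_i(\psi(r,\ii w))\dd r .
\]
Using \eqref{eq:V} again, we obtain for small $|w|$ that
\[
\log|\E e^{\ii\la w,Z_s(\xi)\ra}|\le-\tfrac18\la w,\Sigma_s(\xi)w\ra+C|w|^4V_{s+1}(\xi).
\]

Write $V=V_s(\xi)$ and $z=|e^{s\beta}\xi|$, so that $q=V+z^2$ and $V_{s+1}(\xi)\le C(V+z)$. We may assume that $q$ is large. If $V\le z$, Chebyshev's inequality bounds the probability by $C/z\le Cq^{-1/2}$. If $V>z$, take $w$ along a top eigenvector of $\Sigma_s(\xi)$. The last display is then at most $-c|w|^2V$ for small $|w|$. Esseen's inequality in one dimension bounds the probability by $CV^{-1/2}\le Cq^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} (b)]
Let $|\xi|>1$ and write $q(s)=q(s,\xi)$, $\tau=\tau(\xi)$. Since $\E|Z_r(x)|^2\le Ce^{-cr}(|x|^2+|x|)$, the Markov property gives $q(s+r)\le Ce^{-cr}(q(s)+\sqrt{q(s)})$. As $q(\tau)=1$, we find $q(s)\ge ce^{c(\tau-s)}$ for $s<\tau$ and $q(s)\le Ce^{-c(s-\tau)}$ for $s>\tau$. By Lemma \ref{lem:small} and Chebyshev's inequality,
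\[
\int_0^\infty\big|\P(|Z_s(\xi)|>1)-1_{\{s<\tau\}}\big|\dd s\le C,
\]
uniformly in $\xi$. It remains to integrate against $\nu$, which is finite on $\{|\xi|>1\}$.
\end{proof}

\section{Recurrence of irreducible CBI processes}\label{sec:cbi}

We turn to Theorem \ref{thm:cbi}. Let $n=0$, let $\beta$ be irreducible, and choose $\ell$ with $\beta^\top\ell=-\lambda_0\ell$ and $\la p,\ell\ra=1$. All entries of $\ell$ are positive. If $\lambda_0<0$, or if $\lambda_0=0$ and $g\equiv0$, then $\varepsilon\ell$ is a subsolution of \eqref{eq:v} for small $\varepsilon$, and $X$ is transient by Lemma \ref{lem:ext}. In the other cases we show that the Riccati flow follows the curve $u(r)$ with an integrable error.

\begin{proof}[Proof of Theorem \ref{thm:cbi}]
\emph{Step 1: the curve.} The matrix $B=\beta^\top+\lambda_0$ annihilates $\ell$ and maps $p^\perp$ to itself. On $p^\perp$, all its eigenvalues have negative real part. For $y$ in the simplex $S=\{y\ge0:\la p,y\ra=1\}$, put
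\[
h(r,y)=r^{-1}g(-ry),\qquad H(r,y)=h(r,y)-\la p,h(r,y)\ra y\in p^\perp .
\]
The vector $R(-ry)$ is a multiple of $y$ if and only if $y=\ell+B^{-1}H(r,y)$. Since $g\in C^1$ and $\nabla g(0)=0$, we have $H(r,\cdot)\to0$ in $C^1(S)$ as $r\to0$. By the contraction principle there is, for small $r$, a unique solution $y(r)\in S$, and $y(r)\to\ell$. So $u(r)=ry(r)$ and
\[
\Psi(r)=r\big(\lambda_0+\la p,h(r,y(r))\ra\big)>0 .
\]
Differentiating under the integral, we find
\[
|\partial_rh(r,y)|\le C\kappa(r),\qquad\kappa(r):=1+r^{-2}\sum_i\int\big(1\wedge r^2|\xi|^2\big)\mu_i(\dd\xi).
\]
Hence $|y'(r)|\le C\kappa(r)$. Moreover, $\int_0^1\kappa(r)\dd r<\infty$, because each $\mu_i$ integrates $|\xi|\wedge|\xi|^2$.

\emph{Step 2: the flow.} Let $r_0$ be small, and write $-\psi(t,-u(r_0))=r_ty_t$ with $y_t\in S$. Then
\[
\dot r_t=-r_t\big(\lambda_0+\la p,h(r_t,y_t)\ra\big),\qquad\dot y_t=By_t-H(r_t,y_t).
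\]
In particular, $r_t$ is nonincreasing. Let $\varepsilon_t$ be the size of $y_t-y(r_t)$ in a Euclidean norm on $p^\perp$ for which $B$ is strictly dissipative. Then $\varepsilon_0=0$ and $\dot\varepsilon_t\le-c\varepsilon_t+C\kappa(r_t)|\dot r_t|$ a.e. Therefore
\begin{equation}\label{eq:track}
\sup_t\varepsilon_t+\int_0^\infty\varepsilon_t\dd t\le C\int_0^{r_0}\kappa(r)\dd r,
\end{equation}
and the right-hand side is as small as we wish.

\emph{Step 3: the test.} The vector $y_t$ lies between $(1-C\varepsilon_t)y(r_t)$ and $(1+C\varepsilon_t)y(r_t)$. Each of the functions $f(v)=g_i(-v)$ and $f(v)=-F(-v)$ is increasing and satisfies $f(sv)\le s^2f(v)$ for $s\ge1$. It follows that
\[
-\dot r_t=(1+O(\varepsilon_t))\Psi(r_t),\qquad-F(-r_ty_t)=(1+O(\varepsilon_t))\Phi(r_t).
\]
So $r_t\to0$. Since $\Phi$ is bounded, \eqref{eq:track} yields
\[
-\phi(t,-u(r_0))=\int_{r_t}^{r_0}\frac{\Phi(s)}{\Psi(s)}\dd s+O(1).
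\]
Rescaling the coordinates shows that $\one$ may be replaced by $u(r_0)$ in \eqref{eq:crit}. The substitution $r=r_t$ completes the proof.
\end{proof}

\section{Recurrence of affine processes with finite moments}\label{sec:polya}

This last section is devoted to Theorem \ref{thm:polya}. Under its assumptions,
\[
F(u)=\la\bar b,u\ra+O(|u|^2),\qquad g_i(u)=\tfrac12\la u,A_iu\ra+O(|u|^3).
\]
When the $\ell_\gamma$ are defined, non-degeneracy gives $\la\ell_\gamma,\bar b\ra=\E\la\ell_\gamma,X_1(0)\ra>0$.

\begin{lem}\label{lem:chain}
If $e^{t\beta_{II}}$ is unbounded, or if it is bounded and some $\sigma_\gamma$ vanishes, then $X$ is transient.
\end{lem}

\begin{proof}
If $\sigma_\gamma=0$, a small multiple of the restriction of $\ell_\gamma$ to the class $\gamma$ is a constant subsolution of \eqref{eq:v}, and Lemma \ref{lem:ext} applies.

Let $e^{t\beta_{II}}$ be unbounded. By Lemma \ref{lem:ext} we may assume that no eigenvalue of $\beta_{II}$ has positive real part. Then $0$ is its only eigenvalue on the imaginary axis. So, up to an exponentially small term, $e^{t\beta_{II}^\top}\one$ is a polynomial $t^l\ell+t^{l-1}\ell'+\cdots$ with $l\ge1$ and $\ell\ne0$. We have $\ell\ge0$, $\beta_{II}^\top\ell=0$ and $\beta_{II}^\top\ell'=l\ell$. Also $\ell'_i\ge0$ whenever $\ell_i=0$. After adding a multiple of $\ell$ to $\ell'$, we may assume that $\ell'\ge0$.

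We claim that $\underline v=\varepsilon(s^{-1/2}\ell+s^{-1}\ell')$, with $s=1+t$, is a subsolution for small $\varepsilon$. If $\ell_i>0$, then $(\beta_{II}^\top\underline v)_i=\varepsilon l\ell_i/s$ dominates $g_i(-\underline v)\le C\varepsilon^2/s$, and $\underline v_i$ decreases. If $\ell_i=0$, then $\ell_j=0$ for all $j$ with $i\to j$, so $g_i(-\underline v)\le C\varepsilon^2/s^2$. For $\ell_i'>0$ this is dominated by $-\dot{\underline v}_i=\varepsilon\ell'_i/s^2$, and the claim follows. Thus $|v_t|\ge c(1+t)^{-1/2}$, and \eqref{eq:lap} is integrable in $t$.
\end{proof}

The slower decay along chains of critical classes is known in discrete time from Foster and Ney \cite{FN}. By Lemma \ref{lem:chain} and Theorem \ref{thm:main}, we may assume from now on that (i) holds and that all $\sigma_\gamma$ are positive. We use the coordinates $(x_I,x_\s,x_\n)$ of Section \ref{sec:Z} and put $\Theta=(\delta-k)/2$.

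\begin{lem}\label{lem:asym}
Extinction holds. Uniformly for $w$ in bounded sets, the point $u=(-\one+\ii w_I,\ii w_\s,0)$ satisfies
\[
\psi(t,u)=-\sum_\gamma\frac{2}{\sigma_\gamma^2t}\,\ell_\gamma+O(t^{-3/2}),\qquad t\to\infty .
\]
Consequently, $\phi(t,u)+\Theta\log t$ converges locally uniformly in $w$.
\end{lem}

\begin{proof}
The function $v_t$ is bounded, and $\la p_\gamma,v_t\ra$ decreases to a limit $y_\gamma$, with derivative $-\sum_ip_{\gamma,i}g_i(-v_t)$. By LaSalle's invariance principle, this sum vanishes on the $\omega$-limit set. Along a trajectory in that set, the coordinates in the support of $p_\gamma$ therefore follow the linear flow and tend to those of $y_\gamma\ell_\gamma$. Hence $\sum_ip_{\gamma,i}g_i(-y_\gamma\ell_\gamma)=0$, and $\sigma_\gamma>0$ forces $y_\gamma=0$. Now $v_{t+s}\le e^{s\beta_{II}^\top}v_t$ shows that $v_t\to0$, so extinction holds. By Lemma \ref{lem:bdd}, $\psi(t,u)\to0$ locally uniformly in $w$.

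The neutral coordinates of $\psi$ vanish. On the remaining ones, $\beta^\top$ has the semisimple eigenvalue $0$, with eigenvectors $\ell_\gamma$, and all other eigenvalues have negative real part. Write $\psi=\sum_\gamma z_\gamma\ell_\gamma+\chi$, with $\chi$ in the stable spectral subspace. Then
\[
\dot z_\gamma=\sum_ip_{\gamma,i}g_i(\psi),\qquad\Re z_\gamma=\la p_\gamma,\Re\psi_I\ra\le-\la p_\gamma,v_t\ra .
\]
Since $\varepsilon\ell_\gamma/(1+t)$ is a subsolution of \eqref{eq:v} for small $\varepsilon$, we get $|z_\gamma|\ge c/(1+t)$.

In a suitable Hermitian norm, $\frac{\dd}{\dd t}\|\chi\|\le-c\|\chi\|+C|\psi|^2$, and also $|\dot z|\le C|\psi|^2$. For a large constant $L$ and all large $t$, these inequalities give
\[
\frac{\dd}{\dd t}\big(\|\chi\|-L|z|^2\big)\le-\frac c2\big(\|\chi\|-L|z|^2\big).
\]
Thus
\begin{equation}\label{eq:cm}
\|\chi\|\le L|z|^2+Ce^{-ct/2}.
\end{equation}

The types in the support of $p_\gamma$, together with the coordinates $\s$, form an autonomous subsystem whose only critical class is $\gamma$. Applying \eqref{eq:cm} to this subsystem and using the lower bound on $|z_\gamma|$, we find $\dot z_\gamma=\frac12\sigma_\gamma^2z_\gamma^2+O(|z_\gamma|^3)$. In other words, $\frac{\dd}{\dd t}z_\gamma^{-1}=-\frac12\sigma_\gamma^2+O(|z_\gamma|)$. As $z_\gamma\to0$, this gives first $z_\gamma=O(1/t)$ and then $z_\gamma^{-1}=-\frac12\sigma_\gamma^2t+O(\log t)$. Together with \eqref{eq:cm} for the full system, the expansion of $\psi$ follows. Integrating $F(\psi)$ gives the last assertion.
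\end{proof}

Since $\rho$ has a finite mean, Lemma \ref{lem:asym} implies
\begin{equation}\label{eq:surv}
\E\big[1\wedge|\zeta_j^I|\big]\le C/j,\qquad j\ge1 .
\end{equation}
Call $\ell\in\ker\beta^\top$ \emph{quiet} if $A_i\ell=0$ for all $i\in I^*$.

\begin{lem}\label{lem:cauchy}
Let $k=1$, and suppose that no quiet vector has $\ell_J\ne0$. Then $Q_N\le C/N$.
\end{lem}

\begin{proof}
Here $\beta_\n=0$. By \eqref{eq:conv}, $Z_t^\n(x)$ converges a.s.\ to an infinitely divisible variable $W(x)$. Hence $\psi(t,(0,0,\ii w))$ converges to a point $\psi^*(w)$ with $\E e^{\ii wW(x)}=e^{\la x,\psi^*(w)\ra}$. This point is an equilibrium, so $R(\psi^*(w))=0$. Moreover, $\psi^*(w)\to0$ as $w\to0$, and $|\psi^*(w)|\ge|w|$.

We claim that $|\Re\psi^*(w)|\ge c|w|$ for small $w$. Otherwise $\psi^*/|\psi^*|\to\ii\ell$ along some sequence $w\to0$, for a real unit vector $\ell$. The first-order part of $R(\psi^*)=0$ gives $\beta^\top\ell=0$. In $\Re\sum_ip_{\gamma,i}R_i(\psi^*)=0$ the linear term vanishes, because $\beta_{II}p_\gamma=0$ and $\Re\psi^*_J=0$. The second-order part gives $\sum_ip_{\gamma,i}\la\ell,A_i\ell\ra=0$ for every $\gamma$. So $\ell$ is quiet, and by assumption $\ell_J=0$. Then $\ell=\sum_\gamma z_\gamma\ell_\gamma$, and the last sum equals $z_\gamma^2\sigma_\gamma^2$. This forces $\ell=0$, a contradiction.

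By the claim and non-degeneracy, $|\E e^{\ii wW(\rho)}|\le1-c|w|$ for small $w$. The Markov property gives $\E e^{\ii wW(\rho)}=\E\exp\{\ii w\zeta_j^\n+\la\psi^*_I(w),\zeta_j^I\ra\}$. With \eqref{eq:surv}, we obtain $|\E e^{\ii w\zeta_j^\n}|\le1-c|w|+C/j$. The product over $N/2\le j<N$ is at most $Ce^{-cN|w|}$, and Esseen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polya}]
\emph{Step 1: (ii) is necessary.} Lemmas \ref{lem:upper} and \ref{lem:asym} give $\P(X_t(0)\in K)\le Ct^{-\delta/2}$ for compact $K$. So $X$ is transient if $\delta>2$. From now on let $\delta\le2$. Then $k\le2$, and $k\le1$ if there is a critical class.

\emph{Step 2: (iii) is necessary.} Suppose that (iii) fails for some $h$, necessarily $h\ne0$.

Assume first that there is a quiet $\ell$ with $\ell_J=h$. Then $\la\ell,\bar b\ra\ne0$. The process $\la\ell,X_t(0)\ra-t\la\ell,\bar b\ra$ is a martingale. Its variance is $O(t)$, because $\ell$ is quiet and $\E X_t^i$ is bounded for $i\in I\setminus I^*$. By the strong law for martingales, $\la\ell,X_t(0)\ra/t\to\la\ell,\bar b\ra$ a.s., so $X$ is transient.

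Assume next that there is no such $\ell$. Then there is a critical class, since otherwise $\beta_{II}$ is invertible and $I^*$ is empty. Hence $k=1$ and $\Theta>0$. Lemmas \ref{lem:upper}, \ref{lem:asym} and \ref{lem:cauchy} give $\P(X_t(0)\in K)\le Ct^{-1-\Theta}$, so $X$ is again transient.

\emph{Step 3: adapted neutral coordinates.} Now assume (i)--(iii). We choose a linear map $Yx=x_\n+Y_0x_I$ into $\R^k$ with $Y\beta=\beta_\n Y$. If there is no critical class, $Y_0$ is the unique solution of $Y_0\beta_{II}+\beta_{\n I}=\beta_\n Y_0$, which exists because $\beta_{II}$ and $\beta_\n$ have disjoint spectra. If there is a critical class and $k=1$, we take $Y=\la\ell,\cdot\ra$ with $\ell$ from (iii). For $k=0$ there is nothing to choose.

Either $\beta_\n=0$, and then $Y\bar b=0$ by (iii), or $k=2$ and $\beta_\n$ is invertible. In both cases,
\[
\sum_{j<N}\E[Y\zeta_j]=\int_0^Ne^{s\beta_\n}Y\bar b\,\dd s=O(1).
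\]
The martingale $e^{-t\beta_\n}YZ_t(\rho)$ is bounded in $L^2$. Indeed, its bracket involves only types $i\notin I^*$, whose means decay exponentially. So the variables $|Y\zeta_j|^2$ are uniformly integrable.

\emph{Step 4: a tilted central limit theorem.} Let $\tilde\P$ be the law under which the $\zeta_j$ are independent and the law of each $\zeta_j$ is reweighted by $e^{-|\zeta_j^I|_1}/\E e^{-|\zeta_j^I|_1}$. These weights are bounded uniformly in $j$. By Lemma \ref{lem:asym}, the characteristic functions of $\sum_{j<N}\zeta_j'$ under $\tilde\P$ converge locally uniformly. So this series of independent terms converges in law, and hence $\tilde\P$-a.s.

By \eqref{eq:surv}, uniform integrability and the Cauchy--Schwarz inequality, we have $\tilde\E[Y\zeta_j]-\E[Y\zeta_j]=o(j^{-1/2})$. Hence $\sum_{j<N}\tilde\E[Y\zeta_j]=o(\sqrt N)$. By Lindeberg's theorem, the subsequential limit laws of $N^{-1/2}\sum_{j<N}Y\zeta_j$ under $\tilde\P$ are centered Gaussian, with uniformly bounded covariances. Such a limit is unaffected by finitely many summands, so jointly it is independent of $\sum_j\zeta_j'$. Therefore there are $L,c>0$ such that, for every $\varepsilon\in(0,1]$,
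\[
\liminf_{N\to\infty}\tilde\P\Big(\Big\|\sum_{j<N}\zeta'_j\Big\|\le L,\ \Big|\sum_{j<N}Y\zeta_j\Big|\le\varepsilon\sqrt N\Big)\ge c\varepsilon^k .
\]

\emph{Step 5: recurrence.} Fix $A>2$. We apply the last bound for finitely many dyadic values of $\varepsilon$ and remove the tilt, using $\E e^{-|X^I_N(0)|_1}\ge cN^{-\Theta}$. For all large $r$ and $r^2\le N\le Ar^2$, this gives
\[
\P\big(\|X'_N(0)\|\le L,\ |YX_N(0)|\le r\big)\ge cN^{-\Theta}\big(r/\sqrt N\big)^k\ge c\,r^k/N ,
\]
where $c$ does not depend on $A$. The second inequality is where $\delta\le2$ is used.

By Lemma \ref{lem:bdd}, the remainder $\zeta^*$ in \eqref{eq:blocks}, for $x=0$, is tight uniformly in $t$. So there is $L'$, independent of $A$, such that for all large $r$,
\[
G\big(0,\{\|x'\|\le L',\ |x_\n|\le2r\}\big)\ge c\,r^k\log A .
\]
Since $A$ is arbitrary, \eqref{eq:growth} fails. By Proposition \ref{prop:bdd}, $X$ is recurrent.
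\end{proof}

\end{document}
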